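\documentclass[11pt,reqno]{amsart}

\usepackage{amsthm,amssymb,amsfonts,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\La}{\Lambda}
\newcommand{\Lc}{L^{cl}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lip}{\operatorname{Lip}_c}

\title[Sharp Lieb--Thirring inequalities with a gradient term]{Sharp Lieb--Thirring inequalities with a gradient term on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We consider Schr\"odinger operators with Dirichlet conditions on arbitrary open sets. We show that the phase-space integral in the sharp Lieb--Thirring inequality can be replaced by a Thomas--Fermi--von Weizs\"acker energy, with no loss in the semiclassical constant. This holds for Riesz means of order $\sigma\ge 3/2$ if $d\ge3$, of order $\sigma>3/2$ if $d=2$, and of order $\sigma>2$ if $d=1$.

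The new bound applies when the volume of the domain or of the phase space is infinite. It is itself controlled by the Riesz mean of a fixed multiple of the potential, and it is asymptotically exact whenever the Riesz mean grows at the classical rate up to a slowly varying factor. We deduce Hardy--Lieb--Thirring inequalities with the semiclassical constant and an improved Golden--Thompson inequality in which both constants are optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge1$, be open and let $V\in L^1_{loc}(\Omega)$ be real. We are concerned with the operator $H_\Omega=-\Delta-V$ with Dirichlet boundary conditions. Its quadratic form
$$
\int_\Omega\left(|\nabla u|^2-V|u|^2\right)dx
$$
is defined on the space $\Lip(\Omega)$ of Lipschitz functions with compact support in $\Omega$. Let $E_1\le E_2\le\dots$ be the min-max values of this form relative to the norm of $L^2(\Omega)$, and put
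$$
R_\sigma(V;\Omega)=\sum_k (E_k)_-^\sigma\in[0,\infty],\qquad x_\pm=\max\{\pm x,0\}.
$$
This is the Riesz mean $\tr(H_\Omega)_-^\sigma$ whenever the form generates a semibounded operator with discrete negative spectrum. Throughout we write
$$
p=\sigma+\frac d2,\qquad q=\frac p{p-1},\qquad \Lc_{\sigma,d}=\frac{\Gamma(\sigma+1)}{(4\pi)^{d/2}\,\Gamma(p+1)}.
$$

If $V_+\in L^p(\Omega)$, then $\lambda^{-p}R_\sigma(\lambda V;\Omega)$ tends to $\Lc_{\sigma,d}\int V_+^p\,dx$ as $\lambda\to\infty$. For $\sigma\ge3/2$ this limit is also a uniform bound,
\begin{equation}\label{eq:lw}
R_\sigma(V;\Omega)\le \Lc_{\sigma,d}\int_\Omega V_+^p\,dx .
\end{equation}
This was shown by Lieb and Thirring \cite{LT76} for $d=1$, $\sigma=3/2$, and by Laptev and Weidl \cite{LW00} in general. The sharp one-dimensional constants for $1/2<\sigma<3/2$, which are not semiclassical, were found recently \cite{RS26,OAI26}.

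The right side of \eqref{eq:lw} sees neither the boundary of $\Omega$ nor the variation of $V$. It is infinite for a constant potential on a domain of infinite volume, although the spectrum may well be discrete \cite{Fle78,Sim83}. Geisinger and Weidl \cite{GW11} raised the problem of finding uniform bounds that reflect the joint effect of $\Omega$ and $V$ when $V\notin L^p(\Omega)$ and that remain sharp in the semiclassical limit. They solved it for certain horns and spiny urchins, by reduction to one-dimensional sections. For general potentials they restricted the integral in \eqref{eq:lw} to a smaller set and subtracted a remainder, which is exponentially small at large coupling. For constant potentials on bounded domains, remainders of the order of the second term of the semiclassical limit were obtained in \cite{Wei08,GLW11,FL24}.

If one gives up the constant, more is known. Two-sided estimates in terms of capacities, stopping-time cubes or the landscape function are available in various settings \cite{Roz72,KS86,DR07,DFM21,BFS23}. There are also Lieb--Thirring inequalities with a Hardy weight subtracted \cite{EF06,FL12}. None of these has the semiclassical constant.

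Here we prove a bound for every $\Omega$ and every $V$ that has both the sharp constant and a converse. Let $K_{\sigma,d}=(p-1)\,p^{-q}\,(\Lc_{\sigma,d})^{-1/(p-1)}$, so that
\begin{equation}\label{eq:young}
\sup_{\rho\ge0}\left(v\rho-K_{\sigma,d}\,\rho^q\right)=\Lc_{\sigma,d}\,v_+^p,\qquad v\in\R .
\end{equation}
For $c\ge0$ define
\begin{equation}\label{eq:tfw}
\E_c(V;\Omega)=\sup_{\phi}\int_\Omega\left(V\phi^2-c\,|\nabla\phi|^2-K_{\sigma,d}\,|\phi|^{2q}\right)dx ,
\end{equation}
where $\phi$ runs through the real functions in $\Lip(\Omega)$. Up to its sign this is an energy of Thomas--Fermi--von Weizs\"acker type, see \cite{Lie81}. It decreases with $c$, and for $c=0$ it is the right side of \eqref{eq:lw}. We assume that
\begin{equation}\label{eq:range}
\sigma\ge\frac32\qquad\text{and}\qquad\sigma+\frac{d-1}2>2 ,
\end{equation}
and we put
\begin{equation}\label{eq:c}
\kappa(\tau)=\frac{\tau-2}{3(\tau-1)},\qquad c_{\sigma,d}=\max_{m=0,\dots,d-1}\ \frac{d-m}{d}\ \kappa\Big(\sigma+\frac m2\Big)>0 .
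\end{equation}
Our main result, Theorems \ref{thm:main} and \ref{thm:conv}, is that for every $\epsilon>0$ there is a constant $M=M(\epsilon,\sigma,d)$ such that
\begin{equation}\label{eq:main}
R_\sigma(V;\Omega)\ \le\ \E_{c_{\sigma,d}}(V;\Omega)\ \le\ (1+\epsilon)\,M^{-p}\,R_\sigma(MV;\Omega)
\end{equation}
for all $\Omega$ and all $V$.

The first inequality strengthens \eqref{eq:lw}. The second shows that the bound is finite and of the right size, up to a fixed change of the coupling constant, for every domain and every potential. It also shows that the bound is asymptotically exact as soon as $\lambda^{-p}R_\sigma(\lambda V;\Omega)$ is slowly varying. No coefficient larger than $\kappa(p)$ is possible in the first inequality, and both $c_{\sigma,d}$ and $\kappa(p)$ tend to $1/3$ as $\sigma+d\to\infty$.

The point of the first inequality is that the gradient term costs nothing. If one spends a fraction $c$ of the kinetic energy on the Hoffmann-Ostenhof inequality \cite{HH77} and applies \eqref{eq:lw} to the rest, one only gets $R_\sigma\le(1-c)^{-d/2}\E_c$. The known inequalities with a gradient term and a nearly semiclassical constant \cite{Nam18,SS23} concern $\sigma=1$, and there the gradient term has the opposite sign.

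The proof starts from Stubbe's monotonicity of Riesz means in Planck's constant \cite{Stu10}, which rests on the sum rules of Harrell and Stubbe \cite{HS97}. The new observation is that the term discarded in that argument dominates a quantum Fisher information. The latter dominates the Fisher information of the particle density, a principle known from quantum estimation theory \cite{BC94}. The converse adapts a trial state of Lewin, Lieb and Seiringer \cite{LLS20}.

Three limitations should be noted. Among the exponents $\sigma\ge3/2$, we do not decide the cases $d=2$, $\sigma=3/2$ and $d=1$, $3/2<\sigma\le2$. For $d=1$, $\sigma=3/2$ no gradient term is possible. We do not determine the best coefficient for fixed $\sigma$ and $d$. Finally, if the Riesz mean grows with a larger power than $\lambda^p$, as in wide horns, then \eqref{eq:main} gives the order of growth but not the leading constant.

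The article is organized as follows. Section \ref{sec:mon} contains the monotonicity argument, which works for $\sigma>2$. In Section \ref{sec:ind} we combine it with induction in the dimension and prove the upper bound. Section \ref{sec:sharp} deals with the converse and with the size of the coefficient. Applications to constant and to non-constant potentials are given in Sections \ref{sec:const} and \ref{sec:pot}.

\section{Monotonicity in Planck's constant}\label{sec:mon}

We first write the gradient term as a supremum of linear functionals. For an open set $G\subset\R^d$ and $b\in C_0^\infty(G;\R^d)$ let
$$
U_b=-\operatorname{div}b-|b|^2 .
$$
If $\phi\in H^1_{loc}(G)$ is real, then $\int U_b\,\phi^2\,dx=\int(2\phi\,b\cdot\nabla\phi-|b|^2\phi^2)\,dx$. It follows that
\begin{equation}\label{eq:fisher}
\sup_b\int_G U_b\,\phi^2\,dx=\int_G|\nabla\phi|^2\,dx .
\end{equation}
Indeed, the last integrand involving $b$ is at most $|\nabla\phi|^2$. For the opposite inequality one approximates truncations of $\nabla\phi/\phi$ in $L^2(\phi^2dx)$, and uses that $\nabla\phi=0$ almost everywhere on $\{\phi=0\}$. If $b$ is restricted to take values in a coordinate subspace, then \eqref{eq:fisher} holds with the gradient along that subspace.

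Next we need a lower bound for the error in the trapezoidal rule.

\begin{lem}\label{lem:trap}
Let $\sigma>2$ and $n(E)=\sigma E_-^{\sigma-1}$. If $E<0$ and $E<E'$, then
$$
\frac{n(E)+n(E')}2-\frac1{E'-E}\int_E^{E'}n(s)\,ds\ \ge\ \kappa(\sigma)\,\frac{(n(E)-n(E'))^2}{2\,(n(E)+n(E'))} .
$$
\end{lem}

\begin{proof}
Increasing $E'$ beyond zero lowers the mean value of $n$ and changes nothing else. So we may assume $E'\le0$, and by continuity $E'<0$. By homogeneity we may take $E=-e^s$ and $E'=-e^{-s}$ with $s>0$. Put $\alpha=\sigma-1$, $\beta=1/\alpha\in(0,1)$ and $u=\alpha s$. After division by $\sigma$ the right side equals $\kappa(\sigma)\sinh u\tanh u$, and the left side equals
$$
\cosh u-\frac{\sinh((\alpha+1)s)}{(\alpha+1)\sinh s}=\frac{\alpha\sinh u}{\alpha+1}\,\big(\coth u-\beta\coth\beta u\big).
$$
Since $\kappa(\sigma)=\frac{\alpha}{\alpha+1}\cdot\frac{1-\beta^2}3$, it remains to prove that
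\begin{equation}\label{eq:coth}
\coth u-\beta\coth\beta u\ge\frac{1-\beta^2}{3}\tanh u .
\end{equation}

The function $\sqrt z\coth\sqrt z=1+\sum_{k\ge1}2z/(z+\pi^2k^2)$ is concave for $z>0$. Comparing its value at $\beta^2u^2$ with its tangent at $u^2$, we find
$$
\coth u-\beta\coth\beta u\ge\frac{1-\beta^2}2\cdot\frac{\sinh u\cosh u-u}{\sinh^2u}.
$$
Moreover $\sinh u\cosh u-u\ge\frac23\sinh^3u/\cosh u$. Indeed, both sides vanish at zero, and their derivatives are $2\sinh^2u$ and $2\sinh^2u-\frac23\sinh^4u/\cosh^2u$. This gives \eqref{eq:coth}.
\end{proof}

Let $\mathcal W(\R^d)$ be the class of real functions $W$ such that $W+|x|^2$ is the sum of a constant and a function in $C_0^\infty(\R^d)$. The behavior at infinity only serves to make the spectrum discrete.

\begin{pro}\label{pro:mon}
Let $\sigma>2$, $W\in\mathcal W(\R^d)$ and $b\in C_0^\infty(\R^d;\R^d)$. For $t>0$ put
$$
H_t=t\,\big(-\Delta-\kappa(\sigma)U_b\big)-W\qquad\text{in }L^2(\R^d).
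$$
Then $t^{d/2}\tr(H_t)_-^\sigma$ is non-increasing in $t$, and
\begin{equation}\label{eq:mon}
\tr\big(-\Delta-\kappa(\sigma)U_b-W\big)_-^\sigma\le\Lc_{\sigma,d}\int_{\R^d}W_+^p\,dx .
\end{equation}
\end{pro}

\begin{rem}
For $b=0$ this is due to Stubbe \cite{Stu10}. Note that the right side of \eqref{eq:mon} does not depend on $b$.
\end{rem}

\begin{proof}[Proof of Proposition \ref{pro:mon}]
The operators $H_t$ form an analytic family of type (B) with compact resolvent \cite[Section VII.4]{Kat76}. Hence there are eigenvalues $E_i$ and an orthonormal basis of real eigenfunctions $\varphi_i$ that depend analytically on $t$. The $\varphi_i$ are Schwartz functions. Locally uniformly in $t$, only finitely many $E_i$ are negative. Put
$$
F(t)=\sum_i(E_i)_-^\sigma,\qquad n_i=n(E_i),\qquad\rho=\sum_in_i\varphi_i^2,\qquad T=\sum_in_i\|\nabla\varphi_i\|^2 .
$$
By first order perturbation theory,
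\begin{equation}\label{eq:deriv}
t^{-d/2}\,\frac{d}{dt}\big(t^{d/2}F\big)=\frac d{2t}\,F-T+\kappa(\sigma)\int U_b\,\rho\,dx .
\end{equation}

We express the three terms through the vectors
$$
P_{ij}=\int\varphi_j\nabla\varphi_i\,dx=-P_{ji},\qquad B_{ij}=\int b\,\varphi_i\varphi_j\,dx=B_{ji}.
$$
All double sums below converge absolutely, because a term vanishes unless $E_i<0$ or $E_j<0$. Parseval's identity gives
\begin{equation}\label{eq:T}
T=\sum_{i,j}|P_{ij}|^2\,\frac{n_i+n_j}2 .
\end{equation}

For each coordinate $x_\nu$ we have $(H_t-E_i)(x_\nu\varphi_i)=-2t\,\partial_\nu\varphi_i$. Pairing this with $\varphi_j$ and with $x_\nu\varphi_i$ yields
$$
(E_j-E_i)\int x\,\varphi_i\varphi_j\,dx=-2tP_{ij},\qquad\sum_j(E_j-E_i)\Big|\int x\,\varphi_i\varphi_j\,dx\Big|^2=td .
$$
Thus $P_{ij}=0$ if $E_i=E_j$. Omitting such pairs, we obtain the sum rule
$$
\sum_j\frac{|P_{ij}|^2}{E_j-E_i}=\frac d{4t}.
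$$
We multiply it by $2(E_i)_-^\sigma$, sum over $i$ and symmetrize:
\begin{equation}\label{eq:F}
\frac d{2t}\,F=\sum_{i,j}|P_{ij}|^2\,\frac{(E_i)_-^\sigma-(E_j)_-^\sigma}{E_j-E_i}=\sum_{i,j}\frac{|P_{ij}|^2}{E_j-E_i}\int_{E_i}^{E_j}n(s)\,ds .
\end{equation}

For the last term in \eqref{eq:deriv} we use Parseval's identity again, symmetrize and complete the square:
\begin{align}
\nonumber
\int U_b\,\rho\,dx&=\sum_{i,j}n_i\left(2B_{ij}\cdot P_{ij}-|B_{ij}|^2\right)\\
\nonumber
&=\sum_{i,j}\Big((n_i-n_j)\,B_{ij}\cdot P_{ij}-\frac{n_i+n_j}2\,|B_{ij}|^2\Big)\\
\label{eq:U}
&\le\sum_{n_i+n_j>0}|P_{ij}|^2\,\frac{(n_i-n_j)^2}{2\,(n_i+n_j)} .
\end{align}
Insert \eqref{eq:T}, \eqref{eq:F} and \eqref{eq:U} into \eqref{eq:deriv}. By Lemma \ref{lem:trap} the coefficient of each $|P_{ij}|^2$ is non-positive. This proves the monotonicity.

For $0<t<1$ we conclude, using \eqref{eq:lw}, that
$$
F(1)\le t^{d/2}F(t)\le\Lc_{\sigma,d}\int\big(W+t\,\kappa(\sigma)U_b\big)_+^p\,dx .
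$$
The limit $t\to0$ gives \eqref{eq:mon}.
\end{proof}

\section{Induction in the dimension}\label{sec:ind}

To reach exponents $\sigma\le2$ we use the operator-valued inequality of Laptev and Weidl \cite{LW00}. It states that for $\sigma\ge3/2$ and a measurable family $\mathsf W(x')$, $x'\in\R^m$, of non-negative compact operators in a separable Hilbert space,
\begin{equation}\label{eq:ov}
\tr\big(-\Delta'\otimes\mathbb I-\mathsf W\big)_-^\sigma\le\Lc_{\sigma,m}\int_{\R^m}\tr\mathsf W(x')^{\sigma+m/2}\,dx' .
\end{equation}
As in \cite{Wei08,GW11}, we apply it to some of the variables only. The choice of these variables is then removed by averaging. This is best done in the dual formulation for mixed states, for which we refer to \cite{DFLP06}. Let
$$
S(n)=\sup_{x\ge0}\,(nx-x^\sigma)=(\sigma-1)\,(n/\sigma)^{\sigma/(\sigma-1)},\qquad n\ge0 .
$$

\begin{thm}\label{thm:kin}
Assume \eqref{eq:range}. Let $u_1,\dots,u_N\in\Lip(\R^d)$ be orthonormal in $L^2(\R^d)$, let $n_j\ge0$, and put $\rho=\sum_jn_j|u_j|^2$. Then
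$$
\sum_j\Big(n_j\|\nabla u_j\|^2+S(n_j)\Big)\ \ge\ K_{\sigma,d}\int\rho^q\,dx+c_{\sigma,d}\int|\nabla\sqrt\rho\,|^2\,dx .
$$
\end{thm}

\begin{proof}
Let $m$ attain the maximum in \eqref{eq:c}. Then $\tau=\sigma+m/2>2$. Write $x=(x',x'')\in\R^m\times\R^{d-m}$. Take $W\in\mathcal W(\R^d)$ and a field $b\in C_0^\infty(\R^d;\R^d)$ with values in $\{0\}\times\R^{d-m}$, and put $V=W+\kappa(\tau)U_b$.

We have $-\Delta-V\ge-\Delta'\otimes\mathbb I-\mathsf W$ with $\mathsf W(x')=(-\Delta''-V(x',\cdot))_-$. For each $x'$, Proposition \ref{pro:mon} applies to $-\Delta''-V(x',\cdot)$, in dimension $d-m$ and with the exponent $\tau$. Together with \eqref{eq:ov}, which is not needed if $m=0$, this gives
$$
\tr(-\Delta-V)_-^\sigma\le\Lc_{\sigma,m}\,\Lc_{\tau,d-m}\int W_+^p\,dx=\Lc_{\sigma,d}\int W_+^p\,dx .
$$

Let $e_j=\int(V|u_j|^2-|\nabla u_j|^2)\,dx$. By the definition of $S$ and by Jensen's inequality,
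$$
\sum_j\big(n_je_j-S(n_j)\big)\le\sum_j(e_j)_+^\sigma\le\tr(-\Delta-V)_-^\sigma .
$$
Therefore
$$
\sum_j\Big(n_j\|\nabla u_j\|^2+S(n_j)\Big)\ge\int\big(W\rho-\Lc_{\sigma,d}W_+^p\big)\,dx+\kappa(\tau)\int U_b\,\rho\,dx .
$$

We now vary $W$ and $b$ independently. The density $\rho$ is continuous with compact support. So we may let $W$ be non-negative on that support, with $W_+$ approaching $(\rho/(p\Lc_{\sigma,d}))^{1/(p-1)}$ in $L^p$. The first integral then tends to $K_{\sigma,d}\int\rho^q\,dx$. By \eqref{eq:fisher}, the supremum of the second integral is $\int|\nabla''\sqrt\rho\,|^2\,dx$. Finally we average over all choices of the $d-m$ coordinates $x''$, which produces the factor $(d-m)/d$.
\end{proof}

This yields the upper bound in \eqref{eq:main}.

\begin{thm}\label{thm:main}
Assume \eqref{eq:range} and let $0\le c\le c_{\sigma,d}$. For every open set $\Omega\subset\R^d$ and every real $V\in L^1_{loc}(\Omega)$,
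$$
R_\sigma(V;\Omega)\le\E_c(V;\Omega).
$$
\end{thm}

\begin{rem}
For example, $c_{3/2,3}=1/27$. For $\sigma\ge3$ we have $c_{\sigma,d}\ge1/6$ in every dimension.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Restrict the form of $H_\Omega$ to a finite-dimensional subspace of $\Lip(\Omega)$. Let $-e_j$ be the negative eigenvalues of the restriction, and $u_j$ corresponding orthonormal eigenvectors. By the definition of the min-max values, $R_\sigma(V;\Omega)$ is the supremum of $\sum_je_j^\sigma$ over all such subspaces.

Put $n_j=\sigma e_j^{\sigma-1}$, so that $e_j^\sigma=n_je_j-S(n_j)$. Theorem \ref{thm:kin} gives
$$
\sum_je_j^\sigma=\int V\rho\,dx-\sum_j\Big(n_j\|\nabla u_j\|^2+S(n_j)\Big)\le\int\big(V\rho-c\,|\nabla\sqrt\rho\,|^2-K_{\sigma,d}\,\rho^q\big)\,dx .
$$
Since $\sqrt\rho\in\Lip(\Omega)$, the right side is at most $\E_c(V;\Omega)$.
\end{proof}

One does not have to solve the variational problem \eqref{eq:tfw} to use this bound. We call a real function $h\in L^1_{loc}(\Omega)$, of any sign, a \emph{Hardy weight} for $\Omega$ if
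$$
\int_\Omega h\,\phi^2\,dx\le\int_\Omega|\nabla\phi|^2\,dx\qquad\text{for all real }\phi\in\Lip(\Omega).
$$
For such $h$ and any $c\ge0$, relation \eqref{eq:young} shows that
\begin{equation}\label{eq:hardyE}
\E_c(V;\Omega)\le\Lc_{\sigma,d}\int_\Omega(V-c\,h)_+^p\,dx .
\end{equation}

\begin{cor}\label{cor:hardy}
Under the assumptions of Theorem \ref{thm:main}, every Hardy weight $h$ satisfies
$$
R_\sigma(V;\Omega)\le\Lc_{\sigma,d}\int_\Omega(V-c\,h)_+^{\sigma+d/2}\,dx .
$$
\end{cor}

\section{Sharpness}\label{sec:sharp}

\subsection{A converse inequality}

The next result is the second half of \eqref{eq:main}.

\begin{thm}\label{thm:conv}
Let $\sigma\ge1$ and $\epsilon>0$. There is a constant $A=A(\epsilon,\sigma,d)$ such that for every open $\Omega\subset\R^d$ and every real $V\in L^1_{loc}(\Omega)$,
\begin{equation}\label{eq:conv}
\E_A(V;\Omega)\le(1+\epsilon)\,R_\sigma(V;\Omega).
\end{equation}
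Consequently $\E_c(V;\Omega)\le(1+\epsilon)\,M^{-p}R_\sigma(MV;\Omega)$ for all $c>0$ and $M\ge A/c$.
\end{thm}

\begin{rem}
As in \cite{LLS20}, the proof superposes plane waves that are localized to the level sets of a given density.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
We may assume $R_\sigma(V;\Omega)<\infty$. By monotone convergence we may also assume that $V$ is bounded above, so that the closure of the form defines a self-adjoint operator $H_\Omega$.

Define $\delta>0$ by $(1+\delta)^p=1+\epsilon$. Fix a real $\chi\in C_0^\infty(1,1+\delta)$ with $\int\chi(s)^2s^{-1}ds=1$, and put
$$
\theta=\Big(\int\chi(s)^2s^{-2}\,ds\Big)^{-1}\le1+\delta,\qquad A=4\theta\int\chi'(s)^2\,ds .
$$
For real $\phi\in\Lip(\Omega)$ and $r>0$ let $g_r=\chi(\phi^2/r)\in\Lip(\Omega)$. The substitution $s=\phi^2/r$ shows that, almost everywhere,
\begin{equation}\label{eq:layers}
\begin{aligned}
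\int_0^\infty g_r^2\,\frac{dr}r&\le1, &\qquad \theta\int_0^\infty g_r^2\,dr&=\phi^2,\\
\int_0^\infty r^qg_r^2\,\frac{dr}r&\le|\phi|^{2q}, &\qquad \theta\int_0^\infty|\nabla g_r|^2\,dr&=A\,|\nabla\phi|^2 .
\end{aligned}
\end{equation}

Put $\psi_{r,\xi}(x)=g_r(x)e^{i\xi\cdot x}$. By Plancherel's theorem and the first relation in \eqref{eq:layers},
$$
\int_0^\infty\!\!\int_{\R^d}|\langle u,\psi_{r,\xi}\rangle|^2\,\frac{d\xi}{(2\pi)^d}\,\frac{dr}r\le\|u\|^2,\qquad u\in L^2(\Omega).
$$
If $g_r\ne0$, the Rayleigh quotient of $\psi_{r,\xi}$ equals $|\xi|^2-v_r$, where
$$
v_r=\|g_r\|^{-2}\int\big(Vg_r^2-|\nabla g_r|^2\big)\,dx .
$$
We apply Jensen's inequality to the spectral measure of $\psi_{r,\xi}$, integrate in $\xi$, and use \eqref{eq:young} with $\rho=\theta r$. This gives
\begin{align*}
R_\sigma(V;\Omega)&\ge\int_0^\infty\!\!\int_{\R^d}\big\langle\psi_{r,\xi},(H_\Omega)_-^\sigma\psi_{r,\xi}\big\rangle\,\frac{d\xi}{(2\pi)^d}\,\frac{dr}r\\
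&\ge\Lc_{\sigma,d}\int_0^\infty\|g_r\|^2\,(v_r)_+^p\,\frac{dr}r\ \ge\int_0^\infty\|g_r\|^2\big(\theta r\,v_r-K_{\sigma,d}(\theta r)^q\big)\,\frac{dr}r .
\end{align*}
By \eqref{eq:layers} it follows that
$$
R_\sigma(V;\Omega)\ge\int_\Omega\big(V\phi^2-A|\nabla\phi|^2-(1+\delta)^qK_{\sigma,d}|\phi|^{2q}\big)\,dx .
$$
Replace $\phi$ by $(1+\delta)^{-p/2}\phi$. Since $q(p-1)=p$, the supremum over $\phi$ yields \eqref{eq:conv}.

Replacing $\phi$ by $M^{(p-1)/2}\phi$ in \eqref{eq:tfw} shows that $\E_c(V;\Omega)=M^{-p}\E_{Mc}(MV;\Omega)$. This gives the last assertion.
\end{proof}

Recall that a function $\ell$, positive and finite for large $\lambda$, is slowly varying if $\ell(M\lambda)/\ell(\lambda)\to1$ as $\lambda\to\infty$ for each $M>0$.

\begin{cor}\label{cor:exact}
Assume \eqref{eq:range} and $0<c\le c_{\sigma,d}$. Put $R(\lambda)=R_\sigma(\lambda V;\Omega)$ and $\E(\lambda)=\E_c(\lambda V;\Omega)$.
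\begin{enumerate}
\item $R(\lambda)$ is finite for all $\lambda>0$ if and only if $\E(\lambda)$ is.
\item If $R(2\lambda)\le CR(\lambda)$ for large $\lambda$, then $R(\lambda)\le\E(\lambda)\le C'R(\lambda)$ for large $\lambda$.
\item If $\lambda^{-p}R(\lambda)$ or $\lambda^{-p}\E(\lambda)$ is slowly varying, then $R(\lambda)/\E(\lambda)\to1$ as $\lambda\to\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
All three statements follow from
$$
(1+\epsilon)^{-1}M^p\,\E(\lambda/M)\le R(\lambda)\le\E(\lambda)\le(1+\epsilon)\,M^{-p}R(M\lambda),
$$
where $\epsilon$ is arbitrary and $M$ can be chosen to be a power of two.
\end{proof}

\subsection{The coefficient of the gradient term}

For regular potentials, Theorem \ref{thm:main} improves \eqref{eq:lw} by a term of order $\lambda^{p-1}$, as the next lemma shows.

\begin{lem}\label{lem:second}
Let $\sigma\ge1$ and $c>0$. Let $V$ be continuous on $\R^d$ and of class $C^1$ on $G=\{V>0\}$, with $V_+\in L^p$. Then
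$$
\limsup_{\lambda\to\infty}\lambda^{1-p}\Big(\E_c(\lambda V;\R^d)-\Lc_{\sigma,d}\,\lambda^p\!\int V_+^p\,dx\Big)\le-c\,p\,\Lc_{\sigma,d}\int_G\big|\nabla V^{(p-1)/2}\big|^2dx .
$$
\end{lem}

\begin{proof}
Use \eqref{eq:hardyE} with $h=U_b$, where $b\in C_0^\infty(G;\R^d)$. By Taylor's formula the upper limit is at most $-cp\Lc_{\sigma,d}\int U_bV^{p-1}dx$. Now apply \eqref{eq:fisher}.
\end{proof}

The harmonic oscillator shows that this order is correct, and it limits the size of $c$.

\begin{pro}\label{pro:opt}
Let $\sigma\ge1$ and $c>0$. Suppose that $R_\sigma(V;\R^d)\le\E_c(V;\R^d)$ for all $V$. Then $p>2$ and $c\le\kappa(p)$.
\end{pro}

\begin{rem}
For $\sigma=1$ and $d=3$ the number $\kappa(p)=1/9$ is Kirzhnits' coefficient in the gradient expansion of the kinetic energy \cite{Kir57}. Choosing $m=0$ or $m=\lfloor\sqrt d\rfloor$ in \eqref{eq:c}, we see that $c_{\sigma,d}/\kappa(p)\to1$ as $\sigma+d\to\infty$.
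\end{rem}

\begin{proof}[Proof of Proposition \ref{pro:opt}]
Let $f(\La)=R_\sigma(\La-|x|^2;\R^d)$. By scaling, $f(\La)=\La^{-\sigma}R_\sigma(\La^2V;\R^d)$ with $V=1-|x|^2$. Put $I=\int_{|x|<1}|\nabla V^{(p-1)/2}|^2dx$ and let $0<J<I$. By Lemma \ref{lem:second}, for large $\La$,
$$
f(\La)\le\frac{\Gamma(\sigma+1)}{2^d\,\Gamma(\sigma+d+1)}\,\La^{\sigma+d}-c\,p\,\Lc_{\sigma,d}\,J\,\La^{\sigma+d-2}.
$$
On the other hand, as $t\to0$,
$$
\int_0^\infty f(\La)e^{-t\La}\,d\La=\frac{\Gamma(\sigma+1)}{t^{\sigma+1}(2\sinh t)^d}=\frac{\Gamma(\sigma+1)}{2^d\,t^{\sigma+d+1}}\Big(1-\frac{d\,t^2}6+O(t^4)\Big).
$$
Comparing the second terms and letting $J\to I$, we obtain
$$
c\,p\,\Lc_{\sigma,d}\,\Gamma(\sigma+d-1)\,I\le\frac{d\,\Gamma(\sigma+1)}{6\cdot2^d}.
$$
Now $I=(p-1)^2\int_{|x|<1}|x|^2(1-|x|^2)^{p-3}dx$ is infinite for $p\le2$. For $p>2$ it equals $\frac d2\pi^{d/2}(p-1)^2\,\Gamma(p-2)/\Gamma(\sigma+d-1)$, and the inequality becomes $c\le\kappa(p)$.
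\end{proof}

\section{Constant potentials}\label{sec:const}

In this section $V\equiv\La>0$. We assume \eqref{eq:range} and write $c=c_{\sigma,d}$. By Corollary \ref{cor:exact}, the bound $\E_c(\La;\Omega)$ is finite for all $\La$ exactly when the Dirichlet Laplacian on $\Omega$ has discrete spectrum.

\subsection{Boundary terms}

For a unit vector $e$ let $\delta_e(x)=\inf\{|t|:x+te\notin\Omega\}$. By the one-dimensional Hardy inequality, $(2\delta_e)^{-2}$ is a Hardy weight for every open set. For convex $\Omega$ so is $(2\operatorname{dist}(x,\partial\Omega))^{-2}$, see \cite{Dav89,FL12}. In the latter case Corollary \ref{cor:hardy} gives
$$
R_\sigma(\La;\Omega)\le\Lc_{\sigma,d}\,\La^{\sigma+d/2}\,\Big|\Big\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>\tfrac12\sqrt{c/\La}\Big\}\Big| .
$$
Thus Theorem \ref{thm:main} contains boundary corrections of the order found in \cite{Wei08,GLW11}.

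\subsection{Domains of infinite volume}

In the planar region $\{|xy|<1\}$ the counting function is asymptotic to a multiple of $\La\ln\La$ \cite{Sim83}. In the spiny urchin with equidistant radii it is asymptotic to a multiple of $\La(\ln\La)^2$ \cite{Fle78}. By Corollary \ref{cor:exact}, Theorem \ref{thm:main} is asymptotically exact in both cases, although its proof uses nothing about their geometry.

There is also an explicit bound for a general open set. Exhaust $\Omega$ by an increasing sequence of smooth open sets $\Omega_k$ with compact closure in $\Omega$. Let $w_k$ solve $-\Delta w_k=1$ in $\Omega_k$ with zero boundary values, and extend it by zero. The increasing limit $w:\Omega\to(0,\infty]$ is the torsion, or landscape, function of $\Omega$. Put
$$
\mu(\La)=\big|\{x\in\Omega:\ w(x)>1/\La\}\big| .
$$

\begin{thm}\label{thm:tors}
For every open set $\Omega\subset\R^d$ and all $\La>0$,
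$$
R_\sigma(\La;\Omega)\le\Lc_{\sigma,d}\int_\Omega\Big(\La-\frac cw\Big)_+^{\sigma+d/2}dx\le\Lc_{\sigma,d}\,\mu(\La/c)\,\La^{\sigma+d/2}.
$$
If $\mu$ is slowly varying, then these bounds are asymptotically exact, and for every $\gamma\ge0$
$$
R_\gamma(\La;\Omega)=\Lc_{\gamma,d}\,\mu(\La)\,\La^{\gamma+d/2}\,(1+o(1)),\qquad\La\to\infty .
$$
\end{thm}

\begin{rem}
Bounds of this form with unspecified constants appear in \cite{DFM21,BFS23}. For horns, asymptotic formulas involving an effective volume are studied in \cite{BL01}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:tors}]
If $\phi$ is supported in $\Omega_k$, the ground state representation gives $\int|\nabla\phi|^2\ge\int\phi^2/w_k\ge\int\phi^2/w$. So $1/w$ is a Hardy weight, and the upper bounds follow from Corollary \ref{cor:hardy}.

For the lower bound let $a>0$ and $\eta=\min\{(w_k-a)_+,a\}$. Then
$$
\int|\nabla\eta|^2\,dx=\int\nabla\eta\cdot\nabla w_k\,dx=\int\eta\,dx\le a\,\mu(1/a).
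$$
Insert $\phi=\sqrt{\rho_0}\,\eta/a$ with $\rho_0=p\Lc_{\sigma,d}\La^{p-1}$ into \eqref{eq:tfw}. The function $\La\rho-K_{\sigma,d}\rho^q$ is non-negative on $[0,\rho_0]$ and equals $\Lc_{\sigma,d}\La^p$ at $\rho_0$. Taking $a=T/\La$ and letting $k\to\infty$, we find
$$
\E_A(\La;\Omega)\ge\Lc_{\sigma,d}\,\La^p\Big(\mu\Big(\frac\La{2T}\Big)-\frac{pA}T\,\mu\Big(\frac\La T\Big)\Big).
$$
Combine this with \eqref{eq:conv} and let $\La\to\infty$, then $T\to\infty$, and finally $\epsilon\to0$. This proves the asymptotic formula for all exponents satisfying \eqref{eq:range}, in particular for $\gamma=3$. The monotone density theorem \cite[Theorem 1.7.2]{BGT87}, applied three times, gives it for the counting function $R_0$. Integration then gives it for all $\gamma>0$.
\end{proof}

\section{Non-constant potentials}\label{sec:pot}

\subsection{Hardy weights and the heat trace}

Corollary \ref{cor:hardy} can be read as a Hardy--Lieb--Thirring inequality with the sharp constant. For instance, if $d\ge3$ and $\sigma\ge3/2$, then
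$$
\tr\Big(-\Delta-c_{\sigma,d}\,\frac{(d-2)^2}{4|x|^2}-W\Big)_-^\sigma\le\Lc_{\sigma,d}\int_{\R^d}W_+^{\sigma+d/2}\,dx .
$$
In \cite{EF06} the full Hardy weight is subtracted, at the price of a larger constant.

In the limit $\sigma\to\infty$ our coefficient becomes optimal.

\begin{thm}\label{thm:heat}
Let $\Omega\subset\R^d$ be open, let $V\in L^1_{loc}(\Omega)$ be real, and let $h$ be a Hardy weight for $\Omega$. Then for all $t>0$,
$$
\sum_ke^{-tE_k}\le(4\pi t)^{-d/2}\int_\Omega e^{t(V-h/3)}\,dx .
$$
Neither $(4\pi t)^{-d/2}$ nor the coefficient $1/3$ can be improved.
\end{thm}

\begin{rem}
For $h=0$ this is the Golden--Thompson inequality. For $V=0$ it improves Kac's bound on the heat trace and applies to domains of infinite volume; compare \cite{GW10}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:heat}]
Let $\sigma>2$ and $a=1/(3\kappa(\sigma))$. Let $E_k(a)$ be the min-max values of $-a\Delta-V$. We apply Corollary \ref{cor:hardy} with $c=\kappa(\sigma)$ to the potential $(V+\sigma/t)/a$ and obtain
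$$
\sum_k\Big(1-\frac{tE_k(a)}\sigma\Big)_+^\sigma\le\Lc_{\sigma,d}\Big(\frac\sigma{at}\Big)^{d/2}\int_\Omega\Big(1+\frac{t(V-h/3)}\sigma\Big)_+^pdx .
$$
The function $(1+y/\sigma)_+^p\,e^{-y}$ is maximal at $y=d/2$, and its maximum tends to $1$ as $\sigma\to\infty$. In this limit we also have $a\to1$, $E_k(a)\to E_k$ and $\sigma^{d/2}\Lc_{\sigma,d}\to(4\pi)^{-d/2}$. Fatou's lemma now gives the inequality.

For the optimality take $\Omega=\R^d$, $V=-|x|^2$ and $h=td-t^2|x|^2$. This is a Hardy weight, because $-\Delta+t^2|x|^2\ge td$. With a coefficient $c$ in place of $1/3$, the inequality reads
$$
(2\sinh t)^{-d}\le(2t)^{-d}\,e^{-cdt^2}\,(1-ct^2)^{-d/2}
$$
for small $t$. The two sides agree to leading order as $t\to0$, and the terms of relative order $t^2$ force $c\le1/3$.
\end{proof}

\subsection{An example with $V\notin L^{\sigma+d/2}$}

Let $\Omega$ be the unit ball in $\R^d$, $d\ge3$. Let $\sigma\ge3/2$ and $V(x)=|x|^{-d/p}$. The integral in \eqref{eq:lw} diverges. We apply Corollary \ref{cor:hardy} with $h=(d-2)^2/(4|x|^2)$. Since $2-d/p=2\sigma/p$, the function $\lambda V-c_{\sigma,d}h$ is positive only where $|x|^{2\sigma/p}>c_{\sigma,d}(d-2)^2/(4\lambda)$. Hence, for all $\lambda>0$,
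\begin{equation}\label{eq:ex}
R_\sigma(\lambda V;\Omega)\le\Lc_{\sigma,d}\,|\mathbb S^{d-1}|\,\frac p{2\sigma}\,\lambda^p\,\Big(\ln\frac{4\lambda}{c_{\sigma,d}(d-2)^2}\Big)_+ .
\end{equation}

To see that the leading constant is sharp, let $\lambda$ be large and put $r_0=\lambda^{-p/(2\sigma)}$. Choose $\zeta\in\Lip(\Omega)$ with $0\le\zeta\le1$ and $|\nabla\zeta|\le C/|x|$, vanishing for $|x|\le r_0$ and equal to $1$ for $2r_0\le|x|\le1/2$. For $\phi^2=p\Lc_{\sigma,d}(\lambda V)^{p-1}\zeta^2$ we have
$$
\int|\nabla\phi|^2\,dx\le C\lambda^{p-1}r_0^{-2\sigma/p}=C\lambda^p .
$$
Therefore, for each fixed $A$,
$$
\E_A(\lambda V;\Omega)\ge\Lc_{\sigma,d}\,|\mathbb S^{d-1}|\,\frac p{2\sigma}\,\lambda^p\ln\lambda-O(\lambda^p).
$$
By Theorem \ref{thm:conv}, the quotient of the two sides of \eqref{eq:ex} tends to $1$ as $\lambda\to\infty$.

\end{document}
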